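\documentclass[12pt]{amsart}
\usepackage{amssymb,amsthm,enumerate}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{remark}[thm]{Remark}
\newtheorem{example}[thm]{Example}
\newtheorem{question}[thm]{Question}

\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Inc}{Inc}
\DeclareMathOperator{\reg}{reg}
\DeclareMathOperator{\ini}{in}
\DeclareMathOperator{\gin}{gin}
\newcommand{\N}{\mathbb{N}}
\newcommand{\Nc}{\mathcal{N}}
\newcommand{\Gc}{\mathcal{G}}
\newcommand{\Uc}{\mathcal{U}}

\title{Shifting and generic initial chains up to symmetry}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We construct a shifting operation that preserves invariance under the monoids of increasing functions, solving a problem of Le and R\"omer. As a consequence, every invariant chain of squarefree monomial ideals has a generic initial chain in the sense of Le, Nagel, Nguyen and R\"omer: an invariant chain of strongly stable ideals with the same Hilbert series. These authors conjectured that the reverse lexicographic generic initial ideals form such a chain. We disprove the conjecture with a chain generated by two squarefree quartics, whose $n$-th generic initial ideal has a minimal generator with an index of order $\sqrt n$.
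\end{abstract}

\maketitle

\section{Introduction}

Let $K$ be a field and $R_n=K[x_1,\dots,x_n]$. Chains of ideals $I_n\subseteq R_n$ that are invariant under the monoid $\Inc$ of increasing functions on $\N$, or under the submonoid $\Inc^i$ fixing $1,\dots,i$, are the basic objects of commutative algebra up to symmetry. Such chains stabilize \cite{AH,Co,HS}, and in the graded case their equivariant Hilbert series are rational \cite{NR}. Le, Nagel, Nguyen and R\"omer \cite{LNNR} bounded their Castelnuovo-Mumford regularity by a linear function of $n$. For sharper results on monomial chains see \cite{HNT,LN,Mu,Ra}.

For a single ideal, questions on Hilbert series and syzygies are commonly reduced to Borel-fixed ideals. In \cite[Section 7]{LNNR} it is asked whether there is such a reduction for chains. A \emph{generic initial chain} of an $\Inc^i$-invariant chain $(I_n)_{n\ge1}$ is an $\Inc^i$-invariant chain of Borel-fixed ideals $(J_n)_{n\ge1}$ such that $I_n$ and $J_n$ have the same Hilbert series for all $n$. The natural candidate $(\gin(I_n))_{n\ge1}$ fails in characteristic $0$ whenever $\reg(I_n)$ is unbounded \cite[Proposition 7.1]{LNNR}. For squarefree monomial ideals the regularity is bounded, and \cite[Conjecture 7.2]{LNNR} predicts that the reverse lexicographic generic initial ideals do form an $\Inc^i$-invariant chain.

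Le and R\"omer took up the combinatorial side of this question. They asked for a shifting operation that preserves $\Inc$-invariant chains of simplicial complexes \cite[Problem 1.2]{LR}, and conjectured that symmetric and exterior algebraic shifting both do so \cite[Conjecture 1.3]{LR}. They proved a Kruskal-Katona type theorem that treats one degree at a time \cite[Theorem 1.4]{LR}. The compression used there does not send ideals to ideals.

Our first main result (Theorem \ref{thm_shift}) solves their problem, for all the monoids $\Inc^i$ at once. It has the following consequence (Theorem \ref{thm_chain}).

\medskip
\noindent\textbf{Theorem A.} \emph{Over any field, every $\Inc^i$-invariant chain $(I_n)_{n\ge1}$ of squarefree monomial ideals has a generic initial chain $(J_n)_{n\ge1}$. The ideals $J_n$ can be chosen strongly stable, with $\beta_{k,l}(I_n)\le\beta_{k,l}(J_n)$ for all $k,l,n$.}
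\medskip

Our second main result (Theorem \ref{thm_gin} and Corollary \ref{cor_gin}) shows that generic initial ideals cannot be used for this purpose, even after enlarging $i$ and discarding finitely many ideals.

\medskip
\noindent\textbf{Theorem B.} \emph{Let $K$ have characteristic $0$, and let $(I_n)_{n\ge1}$ be the $\Inc$-invariant chain generated by $I_{13}=\langle x_1x_2x_3x_4,\;x_{10}x_{11}x_{12}x_{13}\rangle$. There are no integers $i$ and $n_0$ for which $(\gin(I_n))_{n\ge n_0}$ is $\Inc^i$-invariant.}
\medskip

Thus \cite[Conjecture 7.2]{LNNR} is false for every $i$, and so is the part of \cite[Conjecture 1.3]{LR} on symmetric shifting. We do not settle the part on exterior shifting. Nor do we address the asymptotic linearity of the regularity along arbitrary graded chains \cite[Conjecture 1.1]{LNNR}.

Our shifting operation is a composition of the classical shifts of Erd\H{o}s, Ko and Rado \cite{EKR}. A single shift is not compatible with $\Inc$, so the order in which they are applied matters. The recursion we use is modeled on the partial compressions of \cite{CL,LR}. Theorem B is proved with inverse systems, which for squarefree ideals are the stress spaces of \cite{Lee,MNZ}. The example was suggested by the stresses of complete bipartite graphs \cite{BR}.

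Section \ref{sec2} translates invariant chains into families of binary words, and Section \ref{sec3} defines the shifting operation. Its compatibility with $\Inc^i$ is stated in Section \ref{sec4}, where Theorem A is deduced, and is proved in Section \ref{sec5}. Theorem B is the subject of Sections \ref{sec6} and \ref{sec7}.

\section{Invariant chains and binary words}\label{sec2}

Write $[n]=\{1,\dots,n\}$, and $[a,b]$ for an interval of integers. For $i\ge0$ let $\Inc^i$ be the monoid of strictly increasing maps $\pi\colon\N\to\N$ that fix $1,\dots,i$, and let $\Inc=\Inc^0$. These maps act on variables by $\pi(x_a)=x_{\pi(a)}$. A chain $(I_n)_{n\ge1}$ is \emph{$\Inc^i$-invariant} if $\pi(I_m)\subseteq I_n$ for all $m\le n$ and all $\pi\in\Inc^i$ with $\pi(m)\le n$. Let $\pi_j$ be the map that fixes $1,\dots,j$ and adds $1$ to all larger integers. Then a chain is $\Inc^i$-invariant if and only if
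\[
\pi_j(I_n)\subseteq I_{n+1}\quad\text{for all $n$ and all $j$ with }\min\{i,n\}\le j\le n.
\]

We identify a subset of $[n]$ with its characteristic word in $\{0,1\}^n$. The \emph{weight} of a word is its number of ones. The map $\pi_j$ acts on words by inserting a $0$ after the $j$-th letter. For a family $\Nc\subseteq\{0,1\}^n$ set
\[
\Inc^i(\Nc)=\bigcup_{j=\min\{i,n\}}^{n}\pi_j(\Nc)\subseteq\{0,1\}^{n+1}.
\]
For a word $u$, let $u\Nc$ be the family obtained by prefixing $u$ to each word of $\Nc$, and let $\Nc_u=\{v\mid uv\in\Nc\}$. Thus $\Nc=0\Nc_0\cup1\Nc_1$ if $n\ge1$.

A family is an \emph{up-set} if it is closed under replacing a $0$ by a $1$. A squarefree monomial ideal $I\subseteq R_n$ is determined by the up-set $\Nc(I)$ of supports of its monomials. If $I$ is the Stanley-Reisner ideal of a complex, this is the set of non-faces. The Hilbert series of $I$ depends only on the number of words of each weight in $\Nc(I)$. A chain of squarefree monomial ideals is $\Inc^i$-invariant if and only if $\Inc^i(\Nc(I_n))\subseteq\Nc(I_{n+1})$ for all $n$.

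A family is \emph{shifted} if it is closed under replacing two consecutive letters $01$ by $10$. Equivalently, if it contains $\{a_1<\dots<a_d\}$, then it contains every $\{b_1<\dots<b_d\}$ with $b_k\le a_k$ for all $k$. Shifted up-sets correspond to squarefree strongly stable ideals, that is, to shifted complexes. A \emph{shifting operation} assigns to each up-set a shifted up-set, preserves inclusions and the number of words of each weight, and fixes the shifted up-sets; see \cite[Chapter 11]{HH}.

\section{The shifting operation}\label{sec3}

For $1\le j<n$, the \emph{elementary shift} $C_j$ acts on a family $\Nc\subseteq\{0,1\}^n$ as follows. If $u$ has length $j-1$, then $C_j\Nc$ contains $u10v$ if $\Nc$ contains at least one of the words $u01v$ and $u10v$, and it contains $u01v$ if $\Nc$ contains both. Words whose letters in positions $j$ and $j+1$ are equal are not affected.

The operation $C_j$ preserves inclusions, up-sets, and the number of words of each weight. It either fixes $\Nc$ or strictly decreases the total sum of the positions of all ones in $\Nc$. A family is shifted if and only if it is fixed by every $C_j$. We call $\Nc$ \emph{almost shifted} if $\Nc_0$ and $\Nc_1$ are shifted.

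\begin{defn}\label{def_S}
We define an operation $S$ on families $\Nc\subseteq\{0,1\}^n$ by induction on $n$. For $n\le1$ let $S\Nc=\Nc$. For $n\ge1$ set
\[
A\Nc=0\,S(\Nc_0)\cup1\,S(\Nc_1),
\]
and for $n\ge2$ set
\[
S\Nc=(AC_1)^kA\,\Nc\quad\text{for }k\gg0.
\]
\end{defn}

\begin{lem}\label{lem_S}
The operation $S$ is well defined and has the following properties.
\begin{enumerate}[\rm(i)]
\item For each $n$, it is a composition of elementary shifts that does not depend on $\Nc$. In particular, it preserves inclusions, up-sets, and the number of words of each weight, and it fixes shifted families.
\item The family $S\Nc$ is shifted.
\item One has $S(1\Gc)=1\,S(\Gc)$ for every family $\Gc$.
\end{enumerate}
\end{lem}

\begin{proof}
We use induction on $n$, the case $n\le1$ being trivial. Take the sequence of elementary shifts that gives $S$ in length $n-1$, and apply it to the positions $2,\dots,n$. It acts separately on $\Nc_0$ and $\Nc_1$, so the result is $A\Nc$. Thus $A$ is a composition of elementary shifts, and its values are almost shifted.

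The sum of positions can decrease only finitely often. Hence the families $(AC_1)^kA\Nc$ are eventually constant and fixed by $C_1$. An almost shifted family that is fixed by $C_1$ is shifted. Since there are only finitely many families of length $n$, one value of $k$ works for all of them. This gives (i) and (ii). For (iii), note that $A(1\Gc)=1\,S(\Gc)$ is already shifted.
\end{proof}

\begin{example}
Let $\Nc=\{01\}$, so that $\Inc(\Nc)=\{001,010\}$. Then
\[
\Inc(C_1\Nc)=\{010,100\}\not\subseteq\{001,100\}=C_1\Inc(\Nc).
\]
So $C_1$ is not compatible with $\Inc$. Applying $A$ to the family on the right gives $S\Inc(\Nc)=\{010,100\}$, and the inclusion is restored.
\end{example}

\section{Existence of generic initial chains}\label{sec4}

The main result of this section is the following.

\begin{thm}\label{thm_shift}
For every $i\ge0$ and every family $\Nc\subseteq\{0,1\}^n$ one has
\[
\Inc^i(S\Nc)\subseteq S(\Inc^i(\Nc)).
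\]
\end{thm}

The proof is given in Section \ref{sec5}. Together with Lemma \ref{lem_S}, the theorem answers \cite[Problem 1.2]{LR}.

\begin{cor}\label{cor_LR}
The operation $S$ is a shifting operation. For every $i\ge0$, it transforms $\Inc^i$-invariant chains of simplicial complexes into $\Inc^i$-invariant chains.
\end{cor}

\begin{proof}
If $\Inc^i(\Nc)\subseteq\Nc^+$, then $\Inc^i(S\Nc)\subseteq S(\Inc^i(\Nc))\subseteq S\Nc^+$.
\end{proof}

To pass to Borel-fixed ideals we use the squarefree operator of \cite{AHH00,Ka}. It sends a monomial $u=x_{a_1}\cdots x_{a_d}$ with $a_1\le\dots\le a_d$ to the set
\[
u^\sigma=\{a_1,\;a_2+1,\;\dots,\;a_d+d-1\}.
\]
For a shifted up-set $\Nc\subseteq\{0,1\}^n$, let $J(\Nc)\subseteq R_n$ be the ideal generated by the monomials $u$ with $u^\sigma\in\Nc$. Part (i) of the next lemma is essentially contained in \cite{AHH00}.

\begin{lem}\label{lem_J}
Let $\Nc\subseteq\{0,1\}^n$ and $\Nc^+\subseteq\{0,1\}^{n+1}$ be shifted up-sets.
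\begin{enumerate}[\rm(i)]
\item The ideal $J(\Nc)$ is strongly stable. It has the same graded Betti numbers as the squarefree ideal corresponding to $\Nc$.
\item If $\pi_j(\Nc)\subseteq\Nc^+$, then $\pi_j(J(\Nc))\subseteq J(\Nc^+)$.
\end{enumerate}
\end{lem}

\begin{proof}
(i) We may assume that both ideals are proper. Let $\Uc=\{u\mid u^\sigma\in\Nc\}$. Since $\Nc$ is shifted, $\Uc$ is closed under decreasing the indices. So a monomial $x_{a_1}\cdots x_{a_d}$, written with non-decreasing indices, lies in $J(\Nc)$ if and only if one of its initial segments $x_{a_1}\cdots x_{a_e}$ lies in $\Uc$. It follows that $J(\Nc)$ is strongly stable, and that its minimal generators are the elements of $\Uc$ with no proper initial segment in $\Uc$.

In the same way, the minimal sets of $\Nc$ are those with no proper initial segment in $\Nc$. Hence $\sigma$ is a bijection between the minimal generators of the two ideals. A generator $u$ of degree $d$ with largest index $a_d$ contributes $\binom{a_d-1}{k}$ to $\beta_{k,k+d}$ by \cite{EK}. The generator $u^\sigma$ contributes $\binom{\max(u^\sigma)-d}{k}$ by \cite{AHH98}. These numbers are equal.

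(ii) Let $u=x_{a_1}\cdots x_{a_d}\in\Uc$. If $a_k>j$, then $a_k+k-1>j$. Therefore $(\pi_ju)^\sigma$ is componentwise at most $\pi_j(u^\sigma)$. The latter set lies in the shifted family $\Nc^+$, and so does the former.
\end{proof}

\begin{thm}\label{thm_chain}
Let $(I_n)_{n\ge1}$ be an $\Inc^i$-invariant chain of squarefree monomial ideals, and set $J_n=J(S\Nc(I_n))$. Then $(J_n)_{n\ge1}$ is an $\Inc^i$-invariant chain of strongly stable ideals. Moreover, $J_n$ has the same Hilbert series as $I_n$, and $\beta_{k,l}(I_n)\le\beta_{k,l}(J_n)$ for all $k,l$.
\end{thm}

\begin{proof}
The first statement follows from Corollary \ref{cor_LR} and Lemma \ref{lem_J}. Let $I_n'$ be the squarefree ideal corresponding to $S\Nc(I_n)$. It has the Hilbert series of $I_n$ by Lemma \ref{lem_S}, and the graded Betti numbers of $J_n$ by Lemma \ref{lem_J}.

Murai and Hibi \cite{MH} proved the following over any field: if a shifted complex is obtained from a complex by a sequence of combinatorial shifts, then the graded Betti numbers of its Stanley-Reisner ideal are at least those of the original one. The $C_j$ are such shifts, so $\beta_{k,l}(I_n)\le\beta_{k,l}(I_n')$. (If $I_n$ contains a variable, apply their result to $x_0I_n$, with a new first variable $x_0$.)
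\end{proof}

This proves Theorem A. Note that $J_n$ depends only on $I_n$, and not on $i$ or on the other members of the chain. The result extends to some non-monomial chains.

\begin{cor}
Let $(I_n)_{n\ge1}$ be an $\Inc^i$-invariant chain of graded ideals, and let $\le$ be a monomial order respecting $\Inc^i$. If every $\ini_\le(I_n)$ is squarefree, then the conclusion of Theorem A holds for $(I_n)_{n\ge1}$.
\end{cor}

\begin{proof}
The initial ideals form an $\Inc^i$-invariant chain \cite[Lemma 7.1]{NR}. Passing to them preserves Hilbert series and does not decrease Betti numbers.
\end{proof}

Squarefreeness cannot be replaced by boundedness of the regularity.

\begin{example}
Let $K$ have characteristic $0$, and let $I_n=\langle x_1^2,\dots,x_n^2\rangle+\langle x_1,\dots,x_n\rangle^3$. This chain is $\Inc$-invariant, and $\reg(I_n)\le3$. An $\Inc$-invariant generic initial chain would have $J_1=\langle x_1^2\rangle$. Then $J_2$ would contain $x_1^2$ and $x_2^2$, and hence $x_1x_2$. But the quadrics in $I_2$ form a space of dimension two.
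\end{example}

\section{Proof of Theorem \ref{thm_shift}}\label{sec5}

The idea is to replace $C_1$ in Definition \ref{def_S} by an operation $B$ that is compatible with $\Inc^i$, and to show that this does not change the result.

For $v\in\{0,1\}^n$ let $k(v)$ be the position of the first $1$ in $v$, with $k(v)=n+1$ for the zero word. For $p<k(v)$ let $v[p]$ be obtained from $v$ by changing the $p$-th letter to $1$. Every nonzero word is uniquely of this form. For a family $\Nc$ set
\[
P_\Nc(v)=\{p<k(v)\mid v[p]\in\Nc\}.
\]
Define $B\Nc$ by requiring that
\[
P_{B\Nc}(v)=[1,\,|P_\Nc(v)|\,]\quad\text{for all }v,
\]
and that $B\Nc$ contains the zero word exactly when $\Nc$ does. So $B$ pushes the first $1$ of each word to the left.

\begin{lem}\label{lem_B}
If $\Inc^i(\Nc)\subseteq\Nc^+$, then $\Inc^i(B\Nc)\subseteq B\Nc^+$.
\end{lem}

\begin{proof}
The claim is clear for the zero word. Let $v[p]\in B\Nc$, so that $p\le|P_\Nc(v)|$, and let $\min\{i,n\}\le j\le n$. Set $v'=\pi_j(v)$.

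If $p\le j$, then $\pi_j(v[p])=v'[p]$. The map $\pi_j$ embeds $P_\Nc(v)$ in $P_{\Nc^+}(v')$. So the latter set has at least $p$ elements, and $v'[p]\in B\Nc^+$.

If $p>j$, then $\pi_j(v[p])=v'[p+1]$. Let $q=\max P_\Nc(v)$, so that $j<p\le q\le n$. Since $v$ begins with at least $q$ zeros, we have $\pi_q(v)=v'$. Applying $\pi_q$ gives $P_\Nc(v)\subseteq P_{\Nc^+}(v')$, and applying $\pi_j$ to $v[q]$ gives $q+1\in P_{\Nc^+}(v')$. Hence $|P_{\Nc^+}(v')|\ge p+1$, and $v'[p+1]\in B\Nc^+$.
\end{proof}

\begin{lem}\label{lem_AB}
Let $n\ge2$. If $\Nc\subseteq\{0,1\}^n$ is almost shifted, then $AC_1\Nc=AB\Nc$. Consequently, for every family $\Nc\subseteq\{0,1\}^n$,
\[
S\Nc=(AB)^kA\,\Nc\quad\text{for }k\gg0.
\]
\end{lem}

\begin{proof}
The second statement follows from the first, because the values of $A$ are almost shifted. We prove the first by induction on $n$.

Let $\Nc$ be almost shifted, and let $v$ be a word with $r=|P_\Nc(v)|\ge1$. Then $P_\Nc(v)$ is either $[1,r]$ or $[2,r+1]$. Accordingly, $P_{C_1\Nc}(v)$ is either $[1,r]$ or $\{1\}\cup[3,r+1]$. In both cases it consists of $1$ and $r-1$ further elements. Comparing with $P_{B\Nc}(v)=[1,r]$, we obtain
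\[
(B\Nc)_1=(C_1\Nc)_1\quad\text{and}\quad(B\Nc)_0=B\Gc,\quad\text{where }\Gc=(C_1\Nc)_0.
\]
It remains to show that $S\Gc=S(B\Gc)$. This is clear for $n=2$, since $B$ is the identity in length one. Let $n\ge3$. The families $\Gc_0=\Nc_{00}$ and $\Gc_1=\Nc_{01}\cap\Nc_{10}$ are shifted. So $\Gc$ is almost shifted and $A\Gc=\Gc$. By the induction hypothesis, for $k\gg0$,
\[
S\Gc=(AB)^k\Gc=(AB)^{k-1}A(B\Gc)=S(B\Gc).\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm_shift}]
We show by induction on $n$, for all $i$ simultaneously, that $\Inc^i(\Nc)\subseteq\Nc^+$ implies $\Inc^i(S\Nc)\subseteq S\Nc^+$. Here $\Nc\subseteq\{0,1\}^n$ and $\Nc^+\subseteq\{0,1\}^{n+1}$. For $n=0$ there is nothing to prove.

Let $n\ge1$. The formula $S=(AB)^kA$ of Lemma \ref{lem_AB} holds trivially in length one as well. So by Lemma \ref{lem_B} it suffices to prove that
\begin{equation}\label{eq_A}
\Inc^i(\Nc)\subseteq\Nc^+\quad\text{implies}\quad\Inc^i(A\Nc)\subseteq A\Nc^+.
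\end{equation}

Set $i'=\max\{i-1,0\}$. The admissible maps $\pi_j$ with $j\ge1$ keep the first letter and act on the remaining letters as the maps defining $\Inc^{i'}$. Thus $\Inc^{i'}(\Nc_\epsilon)\subseteq\Nc^+_\epsilon$ for $\epsilon\in\{0,1\}$. The induction hypothesis yields
\begin{equation}\label{eq_tail}
\Inc^{i'}(S(\Nc_\epsilon))\subseteq S(\Nc^+_\epsilon).
\end{equation}
This says that $\pi_j(A\Nc)\subseteq A\Nc^+$ for all admissible $j\ge1$.

It remains to treat $j=0$, which occurs only for $i=0$. We must show that
\[
0\,S(\Nc_0)\cup1\,S(\Nc_1)\subseteq S(\Nc^+_0).
\]
The family $0\,S(\Nc_0)=\pi_0(S(\Nc_0))$ is contained in $S(\Nc_0^+)$ by \eqref{eq_tail}. From $\pi_0(\Nc)\subseteq\Nc^+$ we get $1\Nc_1\subseteq\Nc\subseteq\Nc_0^+$. Now Lemma \ref{lem_S}(i) and (iii) give
\[
1\,S(\Nc_1)=S(1\Nc_1)\subseteq S(\Nc_0^+).
\]
This proves \eqref{eq_A}, and with it the theorem.
\end{proof}

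\section{Generic initial ideals along a chain}\label{sec6}

From now on $K$ has characteristic $0$. We write $\gin$ for the generic initial ideal with respect to the reverse lexicographic order with $x_1>x_2>\cdots$. It is strongly stable; see \cite[Chapter 4]{HH}.

Let $I_n\subseteq R_n$ be generated by the squarefree monomials of degree $4$ whose support is contained in $[1,n-9]$ or in $[10,n]$. Then $I_n=0$ for $n<13$, and $(I_n)_{n\ge1}$ is the $\Inc$-invariant chain generated by
\[
I_{13}=\langle x_1x_2x_3x_4,\;x_{10}x_{11}x_{12}x_{13}\rangle.
\]
In particular, it is $\Inc^i$-invariant for every $i$.

\begin{thm}\label{thm_gin}
Let $n\ge400$ and $m=n-10$. There is an index $s\le m$ with $x_s^2x_m^2\in\gin(I_n)$, and the largest such index $s(n)$ satisfies
\[
\sqrt n-2<s(n)<19\sqrt n.
\]
\end{thm}

We defer the proof to Section \ref{sec7} and first derive Theorem B.

\begin{cor}\label{cor_gin}
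For every $i\ge0$ there are infinitely many $n$ with
\[
\pi_i(\gin(I_n))\not\subseteq\gin(I_{n+1}).
\]
\end{cor}

\begin{proof}
For $n\gg0$ we have $s(n)>i$. Then $\pi_i$ sends $x_{s(n)}^2x_m^2$ to $x_{s(n)+1}^2x_{m+1}^2$. If the inclusion held for all $n\gg0$, we would get $s(n+1)\ge s(n)+1$ for all $n\gg0$. This contradicts the upper bound in Theorem \ref{thm_gin}.
\end{proof}

\begin{cor}
Let $\Delta_n$ be the simplicial complex with Stanley-Reisner ideal $I_n$, and let $\Delta_n^s$ be its symmetric algebraic shifting. There are no $i$ and $n_0$ for which $(\Delta_n^s)_{n\ge n_0}$ is $\Inc^i$-invariant.
\end{cor}

\begin{proof}
By definition, the minimal non-faces of $\Delta_n^s$ are the sets $u^\sigma$, where $u$ is a minimal generator of $\gin(I_n)$. If $\Nc$ is the set of non-faces of $\Delta_n^s$, then $J(\Nc)=\gin(I_n)$ by the proof of Lemma \ref{lem_J}(i). Now combine Lemma \ref{lem_J}(ii) with Corollary \ref{cor_gin}.
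\end{proof}

\begin{remark}
Ordering the variables by $x_1<x_2<\cdots$ does not help. It replaces $\gin(I_n)$ by its image under $x_a\mapsto x_{n+1-a}$. An $\Inc^i$-invariant chain must be ascending, and for the mirror images this means $\pi_0(\gin(I_n))\subseteq\gin(I_{n+1})$. This also fails by Corollary \ref{cor_gin}.
\end{remark}

\section{Proof of Theorem \ref{thm_gin}}\label{sec7}

Regard $x_1,\dots,x_n$ as the coordinate functions on $E=K^n$. Then $R_n=\Sym(E^*)$ acts on $\Sym(E)$ by differentiation, and we denote this action by $\circ$. A property holds for a \emph{general} choice if it holds on a nonempty Zariski open set. We begin by expressing the initial ideal in terms of this action.

\begin{lem}\label{lem_dual}
Let $f_1,\dots,f_n$ be a basis of $E$ with dual basis $z_1,\dots,z_n$, and set $F_s=\langle f_1,\dots,f_s\rangle$. Let $I\subseteq R_n$ be a graded ideal, and let $J$ be its reverse lexicographic initial ideal in the variables $z_1>\dots>z_n$. Fix $m\le n$, and set
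\[
y=z_m,\qquad W=\{\varphi\in\Sym^4F_m\mid h\circ\varphi=0\text{ for all quartics }h\in I\}.
\]
\begin{enumerate}[\rm(i)]
\item The number of quadratic monomials $u$ in $z_1,\dots,z_m$ with $uz_m^2\notin J$ equals $\dim(y^2\circ W)$.
\item If $s<m$ and $(y^2\circ W)\cap\Sym^2F_s=0$, then $z_s^2z_m^2\in J$.
\end{enumerate}
\end{lem}

\begin{proof}
The monomials $z^\alpha$ and $f^\alpha$ of degree $4$ form dual bases up to nonzero scalars. If $h$ has largest monomial $z^\alpha$ and $\varphi$ has smallest monomial $f^\alpha$, then $h\circ\varphi\ne0$. By a dimension count, $z^\alpha\notin J$ if and only if $f^\alpha$ is the smallest monomial of a quartic annihilated by $I$.

A form whose smallest monomial involves only $f_1,\dots,f_s$ lies in $\Sym F_s$. Among the monomials in $\Sym^4F_m$, those with a higher power of $f_m$ are smaller. Hence, for a quadratic monomial $z^\beta$ in $z_1,\dots,z_m$, we have $z^\beta z_m^2\notin J$ if and only if $f^\beta$ is the smallest monomial of an element of $y^2\circ W$. Both statements follow.
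\end{proof}

The next lemma is the key computation. The number $9$ is chosen so that $2\cdot9^2<\binom{11}{3}$.

\begin{lem}\label{lem_cubic}
Let $\Omega=U\sqcup M\sqcup V$ be a finite set with $|U|=|V|=9$, and let $F\subseteq K^\Omega$ be a general subspace of codimension $9$. For $j\in M$ let $p_j,q_j\in F$ be the vectors with $j$-th coordinate $1$ that vanish on $V\cup(M\setminus\{j\})$ and on $U\cup(M\setminus\{j\})$, respectively. Then $p_j$ and $q_j$ are linearly independent, and there are nonzero scalars $\varepsilon_j$, $j\in M$, with the following property.

Suppose that $\psi\in\Sym^3F$ is annihilated by all squarefree cubic monomials with support in $U\cup M$ or in $M\cup V$. Then there are $c_j\in K$ such that
\[
x_j\circ\psi=c_j\,p_jq_j\ \text{ for all }j\in M,\qquad\text{and}\qquad\sum_{j\in M}\varepsilon_jc_j=0.
\]
\end{lem}

\begin{proof}
Let $G\subseteq F$ be the $9$-dimensional subspace on which all $x_j$, $j\in M$, vanish. Let $(b_u)_{u\in U}$ and $(b_v)_{v\in V}$ be the bases of $G$ dual to $(x_u)_{u\in U}$ and $(x_v)_{v\in V}$. Then $\{q_j,b_u\}$ and $\{p_j,b_v\}$ are the bases of $F$ dual to the coordinates in $U\cup M$ and in $M\cup V$. Set $w_j=p_j-q_j\in G$.

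The space $F$ is the graph of a general linear map $K^{M\cup V}\to K^U$. So in the basis $(b_u)$, the vectors $b_v$ and $w_j$ are general vectors of $G$. In particular $w_j\ne0$, and thus $p_j$ and $q_j$ are linearly independent.

\emph{Step 1.} Fix $j\in M$ and let $\theta=x_j\circ\psi$. This quadric is annihilated by $x_kx_l$ whenever $k\ne l$ both lie in $(M\setminus\{j\})\cup V$, or both lie in $(M\setminus\{j\})\cup U$. Therefore
\[
\theta=p_j\ell+\sum_{k\ne j}\alpha_kp_k^2+\sum_v\beta_vb_v^2=q_j\ell'+\sum_{k\ne j}\alpha_k'q_k^2+\sum_u\beta_ub_u^2
\]
with $\ell,\ell'\in F$. We compare the two expressions in the symmetric square of
\[
F/\langle p_j,q_j\rangle=\bigoplus_{k\ne j}Kq_k\oplus G/Kw_j,
\]
using $p_k=q_k+w_k$. The terms in $q_k\cdot(G/Kw_j)$ give $\alpha_k=0$, because $w_k\notin Kw_j$. The terms in $q_k^2$ then give $\alpha_k'=0$. The squares of $18$ general vectors in the $8$-dimensional space $G/Kw_j$ are linearly independent, since squares span the $36$-dimensional space of quadrics. So all $\beta_u$ and $\beta_v$ vanish. Thus $\theta$ is divisible by both $p_j$ and $q_j$, that is, $\theta=c_jp_jq_j$.

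\emph{Step 2.} Set
\begin{equation}\label{eq_psi}
\psi_j=\tfrac16\,q_j^2(3p_j-q_j)=\tfrac16\,w_j^3+\tfrac16\,p_j^2(3q_j-p_j).
\end{equation}
Then $x_j\circ\psi_j=p_jq_j$, and $x_k\circ\psi_j=0$ for $k\in M\setminus\{j\}$. Hence $\gamma=\psi-\sum_jc_j\psi_j$ lies in $\Sym^3G$.

By assumption, $\psi$ has no squarefree monomial in the basis $\{q_j,b_u\}$. Setting all $q_j$ equal to zero and using the first expression in \eqref{eq_psi}, we see that $\gamma$ lies in the ideal of $\Sym G$ generated by the $b_u^2$. Similarly, the basis $\{p_j,b_v\}$ and the second expression show that $\gamma+\frac16\sum_jc_jw_j^3$ lies in the ideal generated by the $b_v^2$. Consequently,
\[
\sum_{j\in M}c_jw_j^3\in H:=\sum_{u\in U}b_u^2\,G+\sum_{v\in V}b_v^2\,G.
\]
Now $\dim H\le162<165=\dim\Sym^3G$. Since cubes span $\Sym^3G$ and the $w_j$ are general, no $w_j^3$ lies in $H$. As $K$ is infinite, there is a linear form $\lambda$ on $\Sym^3G$ that vanishes on $H$ and on none of the $w_j^3$. The scalars $\varepsilon_j=\lambda(w_j^3)$ have the required property.
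\end{proof}

We return to the ideal $I_n$, with $n\ge400$ and $m=n-10$. Set
\[
U=[1,9],\qquad M=[10,n-9],\qquad V=[n-8,n],\qquad N=|M|=n-18.
\]
Fix a general subspace $F\subseteq E$ of dimension $m=N+8$, and let $W\subseteq\Sym^4F$ be the space of quartics annihilated by $I_n$.

For each $j\in M$, forgetting the $j$-th coordinate identifies $F$ with a general subspace of codimension $9$ in $K^{[n]\setminus\{j\}}$. If $\varphi\in W$, then Lemma \ref{lem_cubic} applies to $x_j\circ\varphi$, with $M\setminus\{j\}$ in place of $M$. This has the following consequences.

For each pair $\{j,k\}\subseteq M$ there are nonzero vectors $p_{jk},q_{jk}\in F$, unique up to scalars, that vanish on $V\cup(M\setminus\{j,k\})$ and on $U\cup(M\setminus\{j,k\})$, respectively. They are linearly independent, and their $j$-th and $k$-th coordinates are nonzero. Moreover, there are linear forms $c_{jk}$ on $W$ and nonzero scalars $\varepsilon_{j,k}$ such that for all $\varphi\in W$,
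\begin{equation}\label{eq_rel}
x_jx_k\circ\varphi=c_{jk}(\varphi)\,p_{jk}q_{jk},\qquad\sum_{k\in M\setminus\{j\}}\varepsilon_{j,k}\,c_{jk}(\varphi)=0\quad\text{for each }j\in M.
\end{equation}
In particular, every $y\in F^*$ satisfies
\begin{equation}\label{eq_Q}
x_jx_k\circ(y^2\circ\varphi)=2\,c_{jk}(\varphi)\,y(p_{jk})\,y(q_{jk}).
\end{equation}

The next two lemmas show that $y^2\circ W$ has small codimension in $\Sym^2F$, and that it nevertheless avoids the quadrics on a general subspace of dimension about $\sqrt n$.

\begin{lem}\label{lem_upper}
For general $y\in F^*$ one has $\dim(y^2\circ W)\ge\binom N2-168N-252$.
\end{lem}

\begin{proof}
The forms $x_j$ and $x_k$ are nonzero on the plane $\langle p_{jk},q_{jk}\rangle$, and differentiation by a nonzero linear form is surjective. So there is $\varphi_{jk}\in\Sym^4\langle p_{jk},q_{jk}\rangle$ with $x_jx_k\circ\varphi_{jk}=p_{jk}q_{jk}$.

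This quartic is annihilated by every generator of $I_n$ that involves at least two variables indexed by $M$. Indeed, $x_l\circ\varphi_{jk}=0$ for $l\in M\setminus\{j,k\}$. Also $x_ux_{u'}\circ(p_{jk}q_{jk})=0$ for $u,u'\in U$, since $q_{jk}$ vanishes on $U$. The same argument applies to $V$ and $p_{jk}$.

The number of remaining generators of $I_n$ is $2\binom93N+2\binom94=168N+252$. Hence $\varphi=\sum a_{jk}\varphi_{jk}$ lies in $W$ for all $(a_{jk})$ in a subspace of $K^{\binom N2}$ of codimension at most $168N+252$. For such $\varphi$ we have $c_{jk}(\varphi)=a_{jk}$. If $y$ vanishes on none of the $p_{jk}$ and $q_{jk}$, then \eqref{eq_Q} shows that $y^2\circ\varphi$ determines all $a_{jk}$.
\end{proof}

\begin{lem}\label{lem_lower}
Let $s\ge1$ satisfy $s(s+1)+2\le N$. For a general pair $(y,\iota)$, consisting of a nonzero $y\in F^*$ and an injective linear map $\iota\colon K^s\to\ker y$, one has
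\[
(y^2\circ W)\cap\Sym^2\iota(K^s)=0.
\]
\end{lem}

\begin{proof}
The pairs $(y,\iota)$ form an irreducible variety. Set $r=\binom{s+1}2$, choose disjoint pairs $\{j_\nu,k_\nu\}\subseteq M$ for $1\le\nu\le r$, and write $p_\nu=p_{j_\nu k_\nu}$. Let $X$ be the open set on which $y$ vanishes on none of the $q_{jk}$, and on none of the $p_{jk}$ other than $p_1,\dots,p_r$.

For $(y,\iota)\in X$ define linear forms $L_1,\dots,L_r$ on $\Sym^2K^s$ by
\[
L_\nu(Q)=\sum_{k\in M\setminus\{j_\nu\}}\varepsilon_{j_\nu,k}\,\frac{y(p_\nu)}{y(p_{j_\nu k})\,y(q_{j_\nu k})}\;x_{j_\nu}x_k\circ\iota(Q).
\]
In the term $k=k_\nu$ the factor $y(p_\nu)$ is to be cancelled, so the coefficients are regular functions on $X$. If no $y(p_\nu)$ is zero and $\iota(Q)\in y^2\circ W$, then \eqref{eq_rel} and \eqref{eq_Q} give $L_\nu(Q)=0$ for all $\nu$. Since $\dim\Sym^2K^s=r$, it suffices to find one point of $X$ at which $L_1,\dots,L_r$ are linearly independent.

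The support in $M$ of a linear combination of $p_1,\dots,p_r$ is a union of chosen pairs. Hence their span contains no other $p_{jk}$ and no $q_{jk}$. So we can choose $y$ that vanishes on $p_1,\dots,p_r$, on no other $p_{jk}$, and on no $q_{jk}$. For this $y$, the form $L_\nu$ is a nonzero multiple of
\[
Q\longmapsto x_{j_\nu}x_{k_\nu}\circ\iota(Q).
\]

The $2r$ forms $x_{j_\nu},x_{k_\nu}$ are linearly independent on $F$. Since $2r+2\le N$, there is a pair $\{j,k\}\subseteq M$ disjoint from all the chosen ones. These $2r$ forms vanish on $p_{jk}$, whereas $y$ does not. So $y$ is not in their span, and they remain independent on $\ker y$.

We may therefore prescribe their pullbacks under $\iota$ arbitrarily. Let $\xi_1,\dots,\xi_s$ be the coordinates on $K^s$. Choose $\iota$ so that the pullbacks of the pairs $(x_{j_\nu},x_{k_\nu})$ run through all pairs $(\xi_a,\xi_b)$ with $a\le b$. Then $\iota$ is injective, and up to nonzero scalars the $L_\nu$ are the monomials $\xi_a\xi_b$. These are linearly independent.
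\end{proof}

\begin{proof}[Proof of Theorem \ref{thm_gin}]
The bases of $E$ for which the initial ideal of $I_n$ is $\gin(I_n)$ contain a dense open set. Since $F$ is general, this open set meets the irreducible variety of bases with $F_m=F$. That variety maps onto the variety of pairs $(y,\iota)$, via $y=z_m|_F$ and $\iota=(f_1,\dots,f_s)$, for any $s<m$. So we may apply Lemma \ref{lem_dual} with $J=\gin(I_n)$ and with a general pair $(y,\iota)$.

Let $s=\lfloor\sqrt n\rfloor-1$. As $n\ge400$, we have $s(s+1)+2\le n-\sqrt n+2\le N$. Lemmas \ref{lem_lower} and \ref{lem_dual}(ii) give $x_s^2x_m^2\in\gin(I_n)$. Hence $s(n)\ge s>\sqrt n-2$.

By Lemmas \ref{lem_upper} and \ref{lem_dual}(i), the number of quadratic monomials $u$ in $x_1,\dots,x_m$ with $ux_m^2\in\gin(I_n)$ is at most
\[
\binom{N+9}2-\binom N2+168N+252=177N+288<177n.
\]
Since $\gin(I_n)$ is strongly stable, these include all quadratic monomials in $x_1,\dots,x_{s(n)}$. Thus $s(n)^2<354n$, and $s(n)<19\sqrt n$.
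\end{proof}

The reverse lexicographic generic initial ideal has the same regularity and depth as the given ideal. For the chain in Theorem \ref{thm_chain} we have only shown inequalities between Betti numbers. This leads to the following question, which would have a positive answer for $i=0$ if exterior shifting preserves $\Inc$-invariance.

\begin{question}
Does every $\Inc^i$-invariant chain $(I_n)_{n\ge1}$ of squarefree monomial ideals have a generic initial chain $(J_n)_{n\ge1}$ such that $J_n$ has the same regularity and depth as $I_n$ for all $n$?
\end{question}

\end{document}
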